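\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\large An elementary proof of the Bell--Smoktunowicz theorem\\ on monomial algebras of quadratic growth}

\vspace{5mm}
Keywords: monomial algebra, quadratic growth, prime ideal, infinite word.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bell and Smoktunowicz proved that a prime monomial algebra of quadratic growth has only finitely many primes of co-GK dimension one, that these primes are monomial, and that the algebra has bounded matrix images. We derive all three statements from one count: only finitely many left infinite words can be continued in two ways. The proof is self-contained and uses no structure theory of rings. It also shows that every prime of infinite codimension is monomial.
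\end{abstract}

\section{Introduction}

This note concerns the prime ideals of monomial algebras. Let $k$ be a field and let $X$ be a finite alphabet. A \emph{monomial algebra} is a quotient $A=k\{X\}/I$ of the free algebra by an ideal generated by words. An ideal of $A$ is \emph{monomial} if it too is generated by words. Let $V\subseteq A$ be the span of $1$ and the letters. Then $A$ has \emph{quadratic growth} if $\dim(V^n)/n^2$ stays between two positive constants. This condition is unchanged if $V$ is replaced by another finite dimensional generating subspace containing $1$. So is the GK dimension, $\limsup_n\log\dim(V^n)/\log n$, which is defined in the same way for quotients of $A$; see \cite{KL}.

We say that $A$ has \emph{bounded matrix images} if its finite dimensional prime quotients satisfy a common polynomial identity. Remark \ref{rem: PI} shows that our proof covers all prime PI quotients as well.

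We prove the following form of the theorem of Bell and Smoktunowicz \cite[Theorem 1.1]{BS}, which includes their numerical bound.

\begin{thm}\label{thm: main}
Let $A$ be a prime monomial algebra of quadratic growth over any field, and put $C=\liminf_n \dim(V^n)/n^2$. Then:
\begin{enumerate}
\item every prime ideal $P$ for which $A/P$ is infinite dimensional is monomial;
\item at most $2C$ prime ideals $P$ satisfy ${\rm GKdim}(A/P)=1$;
\item $A$ has bounded matrix images.
\end{enumerate}
\end{thm}

In \cite{BS}, part 1 is stated for ${\rm GKdim}(A/P)=1$. The proof there first counts the monomial primes of this kind. It then excludes non-monomial ones using the Small--Warfield theorem, Shirshov's theorem and properties of prime Goldie rings. Finally, it treats the matrix images using the graded quotient ring of a prime PI algebra. Later work on words and subshifts, such as \cite[Theorem 5.1]{Bell1} and \cite{DOP}, reproves and extends the counting step. We know of no earlier replacement for the two ring-theoretic steps.

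Our proof needs none of these tools. We show that if the words outside a prime $P$ do not come from a periodic word, then any one of them can be isolated from a linear combination by multiplying by long words on both sides. The periodic case is a direct calculation.

Several ingredients are known, although we prove everything that we use. Lemma \ref{lem: forks} is a standard count in symbolic dynamics. Versions of it appear in Cyr and Kra \cite{CK}, in Donoso, Durand, Maass and Petite \cite[\S3]{DDMP}, and in Bell \cite[\S4]{Bell2}. The last paper, which concerns point modules, also uses the count to limit branching along a non-periodic word. Lemma \ref{lem: exit} is a variant of \cite[Lemma 2.3]{BS}; compare \cite[\S3]{DOP}. Isolating a word by its context is familiar, for uniformly recurrent words, from Belov, Borisenko and Latyshev \cite{BBL}, as are the facts about periodic words in Lemma \ref{lem: periodic}. Our contribution is Proposition \ref{prop: main}, in which the count yields this isolation modulo an arbitrary prime ideal. The last paragraph of its proof is the classical argument of Morse and Hedlund \cite{MH}.

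\section{Prime ideals of co-GK at most $1$}

Throughout, $A$ and $C$ are as in Theorem \ref{thm: main}. We use the same symbol for a word and its image in $A$, and we write $|u|$ for the length of $u$. Subwords are always finite and contiguous.

For a prime ideal $P$ of $A$, let $L(P)$ be the set of words that are not in $P$. This set contains the empty word $1$, is closed under taking subwords, and spans $A/P$. If it is linearly independent modulo $P$, then $P$ is monomial. The set $L(0)$ is a basis of $A$. Since $P$ is prime and words span $A$,
\begin{equation}\label{eq: join}
\mbox{for all $u,v\in L(P)$ there is a word $s$ with $usv\in L(P)$.}
\end{equation}
For a nonempty word $w$, let $L_w$ be the set of subwords of $w^{\omega}=www\cdots$. We call such sets \emph{periodic}.

An infinite word (left, right or doubly infinite) is \emph{admissible} if all its subwords are nonzero in $A$. A \emph{fork} is a left infinite word $\alpha$ such that $\alpha x$ is admissible for at least two letters $x$.

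\begin{lem}\label{lem: forks}
There are at most $2C$ forks.
\end{lem}
{\bf Proof.} Let $p(n)$ be the number of words of length $n$ in $L(0)$. By (\ref{eq: join}), each of them can be extended on the right by a letter within $L(0)$. Suppose that there are $m$ distinct forks. For large $n$ their suffixes of length $n$ are distinct, and each has at least two such extensions. Thus $p(n+1)\ge p(n)+m$ for large $n$. Summing twice gives
$$\dim(V^n)\ =\ p(0)+\cdots+p(n)\ \ge\ mn^2/2-{\rm O}(n),$$
so $m\le 2C$. \qed

\begin{lem}\label{lem: exit}
Every periodic set $L_w\subseteq L(0)$ is the set of subwords of a fork. Hence $L(0)$ contains at most $2C$ periodic sets.
\end{lem}
{\bf Proof.} The set $L_w$ has at most $|w|$ words of each length, so quadratic growth gives a word $z\in L(0)\setminus L_w$. For each $n$, use (\ref{eq: join}) to choose a nonzero word $w^nsz$. It is not a prefix of $w^\omega$. Stopping at its first disagreement with $w^\omega$, we obtain a nonzero word $w^myx$, where $m\ge n$, $y$ is a proper (possibly empty) prefix of $w$, and $x$ is a letter other than the one following $y$ in $w$. There are finitely many pairs $(y,x)$, so one of them occurs with arbitrarily large $m$. For this pair, $\cdots wwwy$ is a fork, and its set of subwords is $L_w$. \qed

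Next we describe the quotients belonging to a periodic set.

\begin{lem}\label{lem: periodic}
Let $P$ be a prime ideal with $L(P)=L_w$, and let $d=|w|$. Then:
\begin{enumerate}
\item[(a)] either $P$ is monomial or $A/P$ is finite dimensional;
\item[(b)] $A/P$ satisfies the standard identity $S_N$ for every $N>d^2$.
\end{enumerate}
\end{lem}
{\bf Proof.} (a) Order words by length and then lexicographically. If $P$ is not monomial, then some $z\in L_w$ is congruent modulo $P$ to a linear combination of smaller words. The same then holds for every word containing $z$. A word of length at least $|z|+d$ either contains $z$ or lies outside $L_w$, and in the latter case it is in $P$. By induction on the order, the words of length less than $|z|+d$ span $A/P$.

(b) Write $w=w_0\cdots w_{d-1}$ as a product of letters, with indices read modulo $d$. Define $\phi:k\{X\}\to M_d(k[t])$ on letters by $\phi(x)=t\sum_{i:\,w_i=x}e_{i,i+1}$. For a word $u$ of length $n$,
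$$\phi(u)\ =\ \sum_{i:\ w_i\cdots w_{i+n-1}=u}t^ne_{i,i+n}.$$
This is nonzero exactly when $u\in L_w$, and the sums for different words have no term in common. So $\ker\phi$ is spanned by the words outside $L_w$, and $A/P$ is a homomorphic image of $\phi(k\{X\})$. Finally, $S_N$ vanishes on $M_d(k[t])$ for $N>d^2$, because it is alternating and $k[t]$-multilinear. \qed

We come to the main step.

\begin{prop}\label{prop: main}
Let $P$ be a prime ideal such that $L(P)$ is neither $\{1\}$ nor periodic. Then $L(P)$ is linearly independent modulo $P$ and has at least $n+1$ words of each length $n$. In particular, $P$ is monomial and ${\rm GKdim}(A/P)=2$.
\end{prop}
{\bf Proof.} List the elements of $L(P)$ as $v_1,v_2,\ldots$, repeating each infinitely often. Applying (\ref{eq: join}) alternately on the right and on the left, we build a doubly infinite word
$$Z\ =\ \cdots v_3r_3\,v_2r_2\,v_1\,s_2v_2\,s_3v_3\cdots$$
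all of whose subwords lie in $L(P)$. Cutting $Z$ between two adjacent letters produces a left infinite \emph{head} and a right infinite \emph{tail}. Every head and every tail has exactly $L(P)$ as its set of subwords. As $L(P)$ is not periodic, it follows that
\begin{equation}\label{eq: aper}
\alpha\ne\alpha w\qquad\mbox{and}\qquad\beta\ne w\beta
\end{equation}
for every head $\alpha$, tail $\beta$ and nonempty word $w$. So different cuts give different heads and different tails. By Lemma \ref{lem: forks}, only finitely many cuts give a head that is a fork.

Let $u\in L(P)$. Choose an occurrence of $u$ in $Z$ strictly to the right of all these cuts, and write $Z=\alpha u\beta$ accordingly. We claim that
\begin{equation}\label{eq: isolate}
\mbox{$\alpha v\beta$ is not admissible for any finite word $v\ne u$.}
\end{equation}
Indeed, $v\beta\ne u\beta$: this is clear if $|v|=|u|$, and follows from (\ref{eq: aper}) otherwise. Let $y$ be the longest common prefix of $u\beta$ and $v\beta$. If $\alpha v\beta$ were admissible, then the head $\alpha y$ of $Z$ would be a fork, contrary to our choice of the occurrence. This proves (\ref{eq: isolate}).

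Now suppose that $f=\sum_v c_vv$ is a finite linear combination of distinct words and that $f\in P$. Take a suffix $a$ of $\alpha$ and a prefix $b$ of $\beta$. If they are long enough, (\ref{eq: isolate}) gives $avb=0$ for each of the finitely many $v\ne u$ in the sum. Hence
$$c_u\,aub\ =\ afb\ \in\ P.$$
But $aub$ is a subword of $Z$, so it is not in $P$, and therefore $c_u=0$. As $u\in L(P)$ was arbitrary, $L(P)$ is linearly independent modulo $P$.

Lastly, let $q(n)$ be the number of subwords of $Z$ of length $n$. Each extends to the right in $Z$, so $q(n+1)\ge q(n)$. If equality held, each would determine the next letter. A tail would then be determined by its first $n$ letters, which is impossible as there are infinitely many tails. Thus $q(n)\ge n+1$. \qed

\noindent{\bf Proof of Theorem \ref{thm: main}.} Let $P$ be a prime ideal. If $L(P)=\{1\}$, then $A/P=k$. Otherwise either Lemma \ref{lem: periodic}(a) or Proposition \ref{prop: main} applies, and part 1 follows.

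By Lemma \ref{lem: exit}, the periodic subsets of $L(0)$ can be listed as $L_1,\ldots,L_m$ with $0\le m\le 2C$. If ${\rm GKdim}(A/P)\le 1$ and $A/P\ne k$, then Proposition \ref{prop: main} shows that $L(P)$ is in this list. A prime with ${\rm GKdim}(A/P)=1$ is monomial by part 1, so it is determined by $L(P)$. This gives part 2.

Since the list is finite, Lemma \ref{lem: periodic}(b) gives a single $N\ge2$ such that every prime quotient of GK dimension at most $1$ satisfies $S_N$. This gives part 3. \qed

\begin{rem}\label{rem: PI}
Every prime PI quotient of $A$ satisfies this same identity $S_N$.
\end{rem}
It is enough to see that the quotients in Proposition \ref{prop: main} are not PI. This is known \cite{BBL}, and can be checked as follows. Given $r$, choose distinct words $y_1,\ldots,y_r\in L(P)$ of equal length. By (\ref{eq: join}) there are words $u_i$ beginning with $y_i$ such that $u_1\cdots u_r\in L(P)$. Any nontrivial reordering of the factors gives a different word, as one sees at the first factor that is moved. Since $L(P)$ is a basis of $A/P$ and all other words vanish there, no multilinear identity of degree $r$ holds. A PI algebra satisfies a multilinear identity, so $A/P$ is not PI.

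\begin{thebibliography}{9}

\bibitem{Bell1} J. P. Bell, Topological invariants for words of linear factor complexity, arXiv:2202.00643 (2022).

\bibitem{Bell2} J. P. Bell, Boxes in infinite words: complexity, automata, and point modules, arXiv:2611.21772 (2026).

\bibitem{BS} J. P. Bell and A. Smoktunowicz, The prime spectrum of algebras of quadratic growth, \emph{J. Algebra} {\bf 319} (2008), 414--431; arXiv:0704.2381.

\bibitem{BBL} A. Ya. Belov, V. V. Borisenko and V. N. Latyshev, Monomial algebras, \emph{J. Math. Sci. (New York)} {\bf 87} (1997), 3463--3575.

\bibitem{CK} V. Cyr and B. Kra, The automorphism group of a shift of linear growth: beyond transitivity, \emph{Forum Math. Sigma} {\bf 3} (2015), e5; arXiv:1411.0180.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, On automorphism groups of low complexity subshifts, \emph{Ergodic Theory Dynam. Systems} {\bf 36} (2016), 64--95; arXiv:1501.00510.

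\bibitem{DOP} A. Dykstra, N. Ormes and R. Pavlov, Subsystems of transitive subshifts with linear complexity, arXiv:1907.06325 (2019).

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Graduate Studies in Mathematics 22, American Mathematical Society, 2000.

\bibitem{MH} M. Morse and G. A. Hedlund, Symbolic dynamics, \emph{Amer. J. Math.} {\bf 60} (1938), 815--866.

\end{thebibliography}

\end{document}
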